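\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}

\title{On unknot detection in connected sums of $S^1\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no finite collection of quantum knot invariants detects the unknot in a connected sum of two or more copies of $S^1\times S^2$.
The collection may contain Reshetikhin--Turaev invariants of arbitrary simple Lie algebras, together with the HOMFLYPT and Kauffman invariants of all satellites of bounded wrapping number.
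In $S^1\times S^2$ itself, we find infinitely many hyperbolic knots that share their first $N$ colored Jones polynomials, for any $N$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Jones's unknot problem \cite[Problem 1.1]{Oht} asks whether a knot $K\subset S^3$ with the Jones polynomial of the unknot $U$ must be trivial.
The problem makes sense for every quantum invariant.
Given a simple Lie algebra $\fg$ and an irreducible representation $W$, one asks whether the Reshetikhin--Turaev invariant \cite{RT} satisfies
\begin{equation}\label{eq:detect}
Z_W(K)=Z_W(U)\quad\Longrightarrow\quad K=U.
\end{equation}
For the Jones polynomial this has been checked up to $24$ crossings \cite{TS}, and Khovanov homology is known to detect the unknot \cite{KrM}.

There is also evidence pointing the other way.
Thistlethwaite \cite{Thi} and Eliahou, Kauffman, and Thistlethwaite \cite{EKT} found nontrivial links with the Jones polynomial of an unlink, and Kauffman \cite{Kau} found nontrivial virtual knots with trivial Jones polynomial.
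Kanenobu \cite{Kan} produced infinitely many knots with one HOMFLYPT polynomial, and Ren \cite{Ren} recently showed that the Kauffman bracket does not detect the wrapping number.
Such examples tend to be exposed by a slightly stronger invariant.
The Kauffman polynomial separates families of Kanenobu type \cite{Mat}, and the bracket of the $2$-cable recovers the wrapping number of Ren's knot.

Quantum invariants at generic $q$ extend from $S^3$ to the manifolds
\[
Y_g:=\#^g\,(S^1\times S^2),\qquad Y_0=S^3,
\]
because the skein modules of $Y_g$ over a field of rational functions are one-dimensional.
This is due to Hoste and Przytycki \cite{HP1,Prz} for the Kauffman bracket, to Gilmer and Zhong \cite{GZ1,GZ2} for the HOMFLYPT relations, to Zhong and Lu \cite{ZL,Zho} for the Kauffman relations, and to Gunningham, Jordan, and Safronov \cite{GJS} for general $\fg$.
The resulting Jones invariants were studied by Costantino \cite{Cos} and by Carrega \cite{Car}, whose tables include a knot in $Y_1$ that is null-homologous mod $2$ and has vanishing bracket.
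We may therefore ask: \textit{is there a finite list of quantum invariants that detects the unknot in $Y_g$?}

The difficulty in giving a negative answer is that the skein spaces of large representations have large dimension, so a coincidence among a few tangles is of little use.
We replace such coincidences by orthogonality of characters.
For a suitable two-component link in $Y_1$, with both components colored by $X$, the formula of Rosso and Jones \cite{RJ} expresses the invariant as a power of $q$ times
\[
\int_G\chi_X(u^p)\,\overline{\chi_X(u)}\,du,
\]
where $G$ is the compact group of $\fg$.
This vanishes when $X$ is nontrivial and $p$ is large.
Joining the two components through a second handle gives a knot along which no small nontrivial color can travel.
We tie this knot into the band of a ribbon knot, and the invariants then behave as though the band had been cut.
The use of a band whose removal leaves an unlink goes back to Kanenobu's examples \cite{Kan}.
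We obtain the following answer.

\begin{thm}[See Theorem~\ref{thm:main}]\label{thm:intro1}
Let $g\geq2$ and $N\geq1$, and let $\mathcal F$ be a finite set of pairs $(\fg,W)$.
There are infinitely many null-homotopic knots $K\subset Y_g$, with irreducible and pairwise non-homeomorphic exteriors, such that:
\begin{enumerate}
\item $Z_W(K)=Z_W(U)$ for every $(\fg,W)\in\mathcal F$;
\item for every pattern $Q$ of wrapping number at most $N$, the satellites $Q(K)$ and $Q(U)$ have the same HOMFLYPT invariant and the same Kauffman invariant.
\end{enumerate}
\end{thm}

To our knowledge, these are the first nontrivial knots in any $Y_g$ shown to have the Kauffman invariant of the unknot, or its $n$-colored Jones invariant $J_n$ for some $n\geq3$.
For $\mathfrak{sl}_2$ we can say exactly which color first sees them.

\begin{thm}[See Theorem~\ref{thm:sharp}]\label{thm:intro2}
For all $g,p\geq2$, infinitely many knots $K\subset Y_g$ satisfy $J_n(K)=J_n(U)$ for $n<p$ and $J_p(K)\neq J_p(U)$.
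\end{thm}

The hypothesis $g\geq2$ is essential to our construction.
We do not settle \eqref{eq:detect} in $S^3$ or in $S^1\times S^2$, and the knots above are satellites.
With one handle, the same orthogonality still gives a version of Kanenobu's theorem for arbitrarily many colors, and here the examples are hyperbolic.

\begin{thm}[See Theorem~\ref{thm:hyp}]\label{thm:intro3}
For every $N$, there are infinitely many null-homotopic hyperbolic knots in $S^1\times S^2$ with the same invariants $J_1,\dots,J_N$.
\end{thm}

\subsection*{Organization of the paper}
Section~\ref{sec:statement} defines the invariants and formulates the detection problem.
The knots are built in Section~\ref{sec:knots} from a pattern and a companion, whose invariants we compute in Sections~\ref{sec:pattern} and~\ref{sec:companion}.
Section~\ref{sec:proof} combines these computations to prove Theorems~\ref{thm:intro1} and~\ref{thm:intro2}.
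Section~\ref{sec:one} turns to a single handle and proves Theorem~\ref{thm:intro3}.
Appendix~\ref{app:RJ} recalls the proof of the cabling formula.

\section{Statement of the detection problem}\label{sec:statement}

We first fix conventions.
Manifolds are oriented, and links are oriented and framed.
A null-homologous knot carries its Seifert framing unless we say otherwise.

\subsection{Reshetikhin--Turaev invariants}

Let $\fg$ be a complex simple Lie algebra, with simply connected compact group $G$, Weyl group $\mathcal W$, and Weyl vector $\rho$.
For a suitable integer $D$, the finite-dimensional type $1$ modules of $U_q(\fg)$ over $\mathbb C(q^{1/D})$ form a semisimple ribbon category.
A \textit{color} is a simple object of this category, and $\one$ is the trivial color.
We identify colors with irreducible representations of $G$.

For a color $X$ of highest weight $\lambda$, let $d_X\neq0$ be its quantum dimension and let $\theta_X=q^{(\lambda,\lambda+2\rho)}$ be its twist.
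Write $\chi_X$ for its character and $X[\nu]$ for its weight spaces, with $X[\nu]=0$ when $\nu$ is not an integral weight.

\begin{defn}
The \textit{skein module} $\Sk_\fg(M)$ of a $3$-manifold $M$ is the vector space spanned by isotopy classes of colored ribbon graphs in $M$, modulo the linear relations that hold inside a ball under the Reshetikhin--Turaev functor.
\end{defn}

\begin{thm}[\cite{GJS}]
The space $\Sk_\fg(Y_g)$ is one-dimensional and is spanned by the empty graph.
\end{thm}

For a colored ribbon graph $\Gamma\subset Y_g$, define $Z(\Gamma)$ by $[\Gamma]=Z(\Gamma)[\emptyset]$.
We write $Z_X(L)$ when every component of a link $L$ has color $X$.
Thus $Z_X(U)=d_X$ and $Z_\one(L)=1$.
For $\fg=\mathfrak{sl}_2$, let $V_n$ be the $n$-dimensional color and put $J_n:=Z_{V_n}$.

Deleting a ball does not change a skein module.
Hence $Z(\Gamma)$ is unchanged when a handle is added away from $\Gamma$, and $Z$ is multiplicative for graphs lying in different connected summands.

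Let $f$ be an endomorphism of an object $T$, and let $\widehat f$ be its closure in the solid torus.
Decomposing $T$ into colors and sliding coupons around the solid torus gives
\begin{equation}\label{eq:closure}
[\widehat f\,]=\sum_X\tr\big(f\mid\Hom(X,T)\big)\,c_X,
\end{equation}
where $c_X$ is the core colored by $X$.
We also need the following standard rule for spheres.

\begin{lem}\label{lem:sphere}
Suppose that $\Gamma$ crosses an embedded sphere in strands with tensor product $T$.
Inserting the projection of $T$ onto its trivial isotypic component does not change $[\Gamma]$.
In particular:
\begin{enumerate}
\item if $T=X\otimes X^*$ for a color $X$, the two strands may be replaced by a cap and a cup, at the cost of a factor $d_X^{-1}$;
\item the closure of $f$ in $S^1\times D^2\subset Y_1$ has $Z(\widehat f\,)=\tr(f\mid\Hom(\one,T))$.
\end{enumerate}
\end{lem}

\begin{proof}
By semisimplicity, it suffices to show that $[\Gamma]=0$ when the sphere meets a single strand, of highest weight $\lambda\neq0$.
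A meridian of this strand colored by $X'$ multiplies $[\Gamma]$ by $\chi_{X'}(q^{2(\lambda+\rho)})$.
The meridian also bounds a disk in the sphere that misses $\Gamma$, so it multiplies $[\Gamma]$ by $\chi_{X'}(q^{2\rho})$.
These scalars differ for some $X'$, since $\lambda+\rho\notin\mathcal W\rho$.
\end{proof}

\subsection{The HOMFLYPT and Kauffman invariants}

The HOMFLYPT skein module is defined over $\mathbb Q(x,v,s)$ by
\[
x^{-1}L_+-xL_-=(s-s^{-1})L_0,
\]
where a positive curl equals $xv^{-1}$ and a trivial circle equals $(v^{-1}-v)/(s-s^{-1})$.
The Kauffman skein module of unoriented links is defined over $\mathbb Q(\alpha,s)$ by
\[
L_+-L_-=(s-s^{-1})(L_0-L_\infty),
\]
where a positive curl equals $\alpha$ and a trivial circle equals $1+(\alpha-\alpha^{-1})/(s-s^{-1})$.

\begin{thm}[\cite{GZ1,GZ2,ZL,Zho}]
Both skein modules of $Y_g$ are one-dimensional and are spanned by the empty link.
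\end{thm}

The coordinates of a link $L$ in these modules are its \textit{HOMFLYPT invariant} $H(L)$ and its \textit{Kauffman invariant} $F(L)$.
For $g=0$ they are the usual framed polynomials.

\begin{lem}\label{lem:specialize}
Let $L,L'\subset Y_g$ be links, and let $V$ denote the vector representation.
If $Z_V(L)=Z_V(L')$ for $\mathfrak{sl}_n$ and all large $n$, then $H(L)=H(L')$.
If this holds for $\mathfrak{so}_{2n+1}$ and all large $n$, then $F(L)=F(L')$.
\end{lem}

\begin{proof}
The invariant $Z_V$ satisfies the HOMFLYPT relations with $(x,v,s)=(t^{-1},t^{-n^2},t^n)$ in the first case, and the Kauffman relations with $(\alpha,s)=(t^{2n},t)$ in the second \cite{Tur,RT}.
Here $t$ is a fractional power of $q$.
A given nonzero Laurent polynomial stays nonzero under these substitutions for large $n$, because its monomials go to distinct powers of $t$.

The identity $[L]=H(L)[\emptyset]$ is a finite linear combination of skein relations.
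For large $n$ none of its denominators vanishes, so $H(L)$ specializes to $Z_V(L)$.
The same holds for $L'$.
Therefore $H(L)-H(L')$ specializes to zero for all large $n$, and so it is zero.
The argument for $F$ is identical.
\end{proof}

\subsection{The detection problem}

A \textit{pattern} is a link $Q$ in the solid torus.
Its \textit{wrapping number} is its minimal number of intersections with a meridian disk.
For a framed knot $C$, the \textit{satellite} $Q(C)$ is the image of $Q$ in a tubular neighborhood of $C$.

\begin{ques}[Unknot detection in $Y_g$]\label{q:detect}
Is there a finite list of invariants, each of the form $Z_W(K)$, $H(Q(K))$, or $F(Q(K))$, that distinguishes every nontrivial null-homologous knot $K\subset Y_g$ from $U$?
\end{ques}

\section{A family of satellite knots}\label{sec:knots}

In this section we construct the knots of Theorems~\ref{thm:intro1} and~\ref{thm:intro2}.

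\subsection{The pattern}

Draw the standard diagram of the pretzel knot $(3,-3,0)$ on $S^2$.
Its third column consists of two vertical strands with no crossings.
It is a diagram of the square knot, and its writhe is zero.

Let $\delta$ be a short horizontal arc crossing the two strands of the third column.
Deleting small disks around the endpoints of $\delta$ leaves a diagram in an annulus.
We let $P$ be the corresponding blackboard-framed knot in the thickened annulus.

Replacing the third column by a cap and a cup gives the pretzel link $(3,-3)$, which is the two-component unlink.
Neither component has a self-crossing, so both have framing zero.
Since this replacement changes the number of components, the two strands cross $\delta$ in opposite directions.
Thus $P$ has winding number zero.
It follows that every satellite $P(C)$ is null-homotopic, and that the framing it inherits from $P$ is its Seifert framing.

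\subsection{The companion}

Split $S^2$ into hemispheres $D_+$ and $D_-$.
For coprime integers $a\geq1$ and $b$, let $t_{a,b}\subset S^1\times D_+$ be the curve on a boundary-parallel torus that winds $a$ times along $S^1$ and $b$ times around $\partial D_+$.
We give it the framing determined by that torus.

Fix $p\geq2$.
Let $c$ be the core of $S^1\times D_-$, with the product framing, oriented against the $S^1$ direction.
Define
\[
L_p:=t_{p,1}\cup c\ \subset\ Y_1.
\]

Remove from $Y_1$ a small ball centered on each component of $L_p$.
Glue the two boundary spheres by an orientation-reversing map that matches the endpoints of the remaining arcs, respecting their orientations and framings.
The result is an oriented framed knot $C_p\subset Y_2$.
It crosses the new sphere twice, and replacing these two strands by a cap and a cup recovers $L_p$.

\begin{defn}
Fix $g\geq2$.
For $p\geq2$ and $m\geq0$, let $C_{p,m}\subset Y_g$ be the connected sum of $(Y_2,C_p)$, of $g-2$ copies of $(Y_1,t_{2,1})$, and of $m$ copies of the figure-eight knot $(S^3,4_1)$.
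Set
\[
K_{p,m}:=P(C_{p,m})\ \subset\ Y_g.
\]
\end{defn}

The copies of $t_{2,1}$ serve only to make the exterior irreducible, and the copies of $4_1$ serve only to make the family infinite.

\section{Quantum invariants of the pattern}\label{sec:pattern}

Here we expand $P$ in the skein module of the solid torus and determine two of the coefficients.

Color $P$ by $W$ and cut it along $\delta$.
This gives an endomorphism $f_W$ of $W\otimes W^*$.
Put
\[
a(W,X):=\tr\big(f_W\mid\Hom(X,W\otimes W^*)\big).
\]

\begin{prop}\label{prop:pattern}
For every framed knot $C\subset Y_g$ and every color $W$,
\begin{equation}\label{eq:pattern}
Z_W(P(C))=d_W+\sum_{X\neq\one}a(W,X)\,Z_X(C),
\end{equation}
where $X$ runs over the nontrivial colors occurring in $W\otimes W^*$.
\end{prop}

\begin{proof}
By \eqref{eq:closure}, we only need to show that $a(W,\one)=d_W$.
The space $\Hom(\one,W\otimes W^*)$ is spanned by the cup, so $f_W\circ\mathrm{cup}=a(W,\one)\,\mathrm{cup}$.
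Compose both sides with the cap.
The left side becomes the zero-framed two-component unlink, and so $d_W^2=a(W,\one)\,d_W$.
\end{proof}

The next lemma is the adequacy argument that Hoste and Przytycki \cite{HP2} applied to wrapping numbers.

\begin{lem}\label{lem:top}
For $\fg=\mathfrak{sl}_2$ and $n\geq2$, we have $a(V_n,V_{2n-1})\neq0$.
In particular, $P$ does not lie in a ball in the solid torus.
\end{lem}

\begin{proof}
Let $k=n-1$, and let $P^k$ be the $k$-fold parallel of $P$, colored by $V_2$.
The module $V_2^{\otimes k}$ is the sum of one copy of $V_n$ and of colors $V_l$ with $l<n$, and $V_{2n-1}$ does not occur in $V_l\otimes V_l^*$ for such $l$.
Hence $a(V_n,V_{2n-1})$ is the coefficient of $c_{V_{2n-1}}$ in $[P^k]$.

Links colored by $V_2$ are evaluated, up to sign, by the Kauffman bracket \cite{KM}.
Our coefficient is therefore
\begin{equation}\label{eq:states}
\pm\sum_S A^{\sigma(S)}(-A^2-A^{-2})^{|S|-2k},
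\end{equation}
where $A$ is a fractional power of $q$ and $S$ runs over the states of $P^k$ with $2k$ essential circles.
Here $|S|$ is the total number of circles, and $\sigma(S)$ is the number of $A$-smoothings minus the number of $B$-smoothings.

The all-$A$ state of $P$ smooths one twisted column vertically and the other horizontally.
It has two large circles, each crossing $\delta$ once, and two small circles inside the horizontally smoothed column.
Each crossing of the vertically smoothed column joins the two large circles.
The other three crossings join a large circle to the first small circle, the first small circle to the second, and the second back to the large circle.
No crossing joins a circle to itself, so the diagram is $A$-adequate.

It follows that $P^k$ is $A$-adequate.
Its all-$A$ state $S_A$ is the $k$-fold parallel of the state just described, and so it has $2k$ essential circles.
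Adequacy gives
\[
\sigma(S)+2|S|<\sigma(S_A)+2|S_A|\qquad\text{for all }S\neq S_A.
\]
See \cite[Chapter 5]{Lic} for these facts about adequate diagrams.
Thus the highest power of $A$ in \eqref{eq:states} comes from $S_A$ alone, and the sum is nonzero.

Finally, a knot in a ball represents a multiple of $c_\one$.
The classes $c_{V_l}$ are linearly independent, so $P$ is not such a knot.
\end{proof}

\section{Quantum invariants of the companion}\label{sec:companion}

We now show that the terms $Z_X(C_{p,m})$ in \eqref{eq:pattern} vanish once $p$ is large.
We treat a fixed Lie algebra first, and then the classical Lie algebras of large rank.

\subsection{Reduction to a Haar integral}

For colors $X,X'$ and an integer $a\geq1$, define
\[
I_a(X,X'):=\int_G\chi_X(u^a)\,\overline{\chi_{X'}(u)}\,du.
\]
This is the coefficient of $\chi_{X'}$ in the virtual character $u\mapsto\chi_X(u^a)$.

\begin{thm}[\cite{RJ,Mor}]\label{thm:RJ}
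In the skein module of the solid torus, the curve $t_{a,b}$ colored by $X$ equals
\[
\sum_{X'}\theta_{X'}^{\,b/a}\,I_a(X,X')\,c_{X'}.
\]
\end{thm}

By Lemma~\ref{lem:sphere}(2), the core $c_{X'}$ evaluates in $Y_1$ to $1$ if $X'=\one$ and to $0$ otherwise.
If the oppositely oriented curve $c$ is present with color $X$, the value is instead $\dim\Hom(\one,X'\otimes X^*)$.
Consequently,
\begin{equation}\label{eq:torus}
Z_X(t_{a,b})=I_a(X,\one),\qquad Z_X(L_p)=\theta_X^{1/p}\,I_p(X,X).
\end{equation}

\begin{prop}\label{prop:companion}
For every color $X$,
\[
Z_X(C_{p,m})=\frac{\theta_X^{1/p}\,I_p(X,X)\,I_2(X,\one)^{g-2}\,Z_X(4_1)^m}{d_X^{\,g-1+m}}.
\]
\end{prop}

\begin{proof}
The construction of $C_{p,m}$ uses $1+(g-2)+m$ spheres, each met twice by the knot.
Apply Lemma~\ref{lem:sphere}(1) to all of them.
What remains is $L_p$, together with the copies of $t_{2,1}$ and $4_1$, each in its own summand.
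Now use \eqref{eq:torus}.
\end{proof}

\subsection{Vanishing for a fixed Lie algebra}

Let $X'$ have highest weight $\lambda$.
By the Weyl character formula, $I_a(X,X')$ is the coefficient of $e^{\lambda+\rho}$ in
\[
\Big(\sum_\nu\dim X[\nu]\,e^{a\nu}\Big)\Big(\sum_{w\in\mathcal W}\sgn(w)\,e^{w\rho}\Big).
\]
That is,
\begin{equation}\label{eq:weyl}
I_a(X,X')=\sum_{w\in\mathcal W}\sgn(w)\,\dim X\Big[\frac{\lambda+\rho-w\rho}{a}\Big].
\end{equation}

\begin{lem}\label{lem:fixed}
If $X$ is a nontrivial color, then $I_p(X,X)=0$ for all sufficiently large $p$.
\end{lem}

\begin{proof}
Let $\lambda\neq0$ be the highest weight of $X$.
The weights $\lambda+\rho$ and $\rho$ are distinct and dominant, so $\lambda+\rho-w\rho\neq0$ for every $w$.
A nonzero element of the weight lattice is divisible by only finitely many integers.
Hence every term of \eqref{eq:weyl} is zero for large $p$.
\end{proof}

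\begin{eg}
Take $\fg=\mathfrak{sl}_2$ and $X=V_{2j+1}$.
The weights of $X$ are the even integers from $-2j$ to $2j$, and $\rho=1$.
Formula \eqref{eq:weyl} reads
\[
I_p(X,X)=\dim X[2j/p]-\dim X[(2j+2)/p].
\]
For $p\geq2$ we obtain
\begin{equation}\label{eq:sl2}
I_p(V_{2j+1},V_{2j+1})=
\begin{cases}
0,&1\leq j\leq p-2,\\
-1,&j=p-1.
\end{cases}
\end{equation}
In the same way, $I_2(V_{2j+1},\one)=\dim X[0]-\dim X[1]=1$.
\end{eg}

\subsection{Vanishing in large rank}

The bound on $p$ in Lemma~\ref{lem:fixed} depends on $\fg$.
To apply Lemma~\ref{lem:specialize}, we need a single $p$ that works in all large ranks.
This comes from a theorem of Diaconis and Shahshahani.
By the \textit{weight} of a monomial $\prod_i\tr(u^{j_i})$, with $j_i\in\mathbb Z\setminus\{0\}$, we mean $\sum_i|j_i|$.

\begin{thm}[\cite{DS,DE}]\label{thm:DS}
Let $u$ be Haar distributed in $U(n)$ or in $O(n)$.
If $n$ is large enough in terms of $k$, then every monomial of weight at most $k$ has the expectation that it would have if $\tr u,\tr u^2,\tr u^3,\dots$ were independent Gaussian variables, with $\tr u^{-j}=\overline{\tr u^{j}}$.
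The Gaussian variables are complex for $U(n)$ and real for $O(n)$, and their laws do not depend on $n$.
\end{thm}

\begin{lem}\label{lem:stable}
Fix $N\geq1$ and $p>2N$.
Let $\fg$ be $\mathfrak{sl}_n$ or $\mathfrak{so}_{2n+1}$, with $n$ large enough in terms of $N$ and $p$.
Then $I_p(X,X)=0$ for every nontrivial color $X$ occurring in $(V\otimes V^*)^{\otimes l}$ with $l\leq N$.
\end{lem}

\begin{proof}
Let $G'$ be $U(n)$ or $O(2n+1)$, respectively, and put $T=(V\otimes V^*)^{\otimes l}$.
The group $G'$ is generated by the image of $G$ and by scalar matrices, which act trivially on $T$.
So $X$ is a nontrivial irreducible representation of $G'$, and we may compute $I_p(X,X)$ by integrating over $G'$.

Choose an equivariant projection $\pi$ of $T$ onto a copy of $X$, so that $\chi_X(u)=\tr(\pi u\mid T)$.
By the first fundamental theorem of invariant theory, $\pi$ is a linear combination of Brauer diagrams, which are oriented in the unitary case.
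The trace of such a diagram composed with $u$ is a product over the loops of its closure.
A loop passing through $k$ tensor factors contributes $\tr(u^j)$ for some $|j|\leq k$.
Hence $\chi_X(u)$ is a linear combination of monomials of weight at most $2N$.

Thus $\overline{\chi_X(u)}$ involves only the traces $\tr u^{\pm j}$ with $1\leq j\leq2N$, while $\chi_X(u^p)$ involves only those with $j\geq p>2N$.
Their product is a combination of monomials of weight at most $2N(p+1)$.
For large $n$, Theorem~\ref{thm:DS} gives
\[
I_p(X,X)=\int_{G'}\chi_X(u^p)\,du\cdot\int_{G'}\overline{\chi_X(u)}\,du.
\]
The last integral is zero because $X$ is nontrivial and irreducible.
\end{proof}

\section{The detection problem for two or more handles}\label{sec:proof}

We first check that the knots $K_{p,m}$ are nontrivial and distinct, and then compare their invariants with those of the unknot.

\subsection{The exteriors}

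Write $E(L)$ for the exterior of a link $L$.

\begin{prop}\label{prop:exterior}
The manifold $E(K_{p,m})$ is irreducible and has incompressible boundary, so $K_{p,m}$ is not the unknot.
For fixed $g$ and $p$, these manifolds are pairwise non-homeomorphic as $m$ varies.
\end{prop}

\begin{proof}
Each sphere in the construction of $C_{p,m}$ meets $E(C_{p,m})$ in a meridional annulus.
Hence $E(C_{p,m})$ is obtained from $E(L_p)$ and the copies of $E(t_{2,1})$ and $E(4_1)$ by identifying meridional annuli in their boundary tori.
The collars of these $g+m$ tori assemble into $\Sigma\times S^1$, where $\Sigma$ is a planar surface with $g+m+1$ boundary circles.
Therefore $E(K_{p,m})$ is the union, along boundary tori, of the pieces
\[
E(L_p),\qquad E(t_{2,1}),\qquad E(4_1),\qquad\Sigma\times S^1,\qquad E(P),
\]
where $E(P)$ is the exterior of $P$ in the solid torus.

The first four pieces fiber over the circle.
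Their fibers are a sphere with $p+1$ holes, an annulus, a one-holed torus, and $\Sigma$.
None of these is a disk or a sphere, so the four pieces are irreducible and have incompressible boundary.
The piece $E(P)$ is the exterior of a two-component link in $S^3$, and this link is non-split by Lemma~\ref{lem:top}.
So $E(P)$ is irreducible.
Its boundary is incompressible, since an irreducible manifold with a compressible boundary torus is a solid torus.

A union of such pieces along boundary tori is again irreducible with incompressible boundary, and the gluing tori are incompressible in it.
Simplicial volume is additive over this decomposition \cite{Som}.
It is $0$ for $\Sigma\times S^1$ and positive for $E(4_1)$.
So the simplicial volume of $E(K_{p,m})$ is strictly increasing in $m$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{thm}\label{thm:main}
Let $g\geq2$ and $N\geq1$, and let $\mathcal F$ be a finite set of pairs $(\fg,W)$.
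For all sufficiently large $p$ and all $m\geq0$, the knot $K=K_{p,m}\subset Y_g$ satisfies
\[
Z_W(K)=Z_W(U)\qquad\text{for all }(\fg,W)\in\mathcal F,
\]
and
\[
H(Q(K))=H(Q(U)),\qquad F(Q(K))=F(Q(U))
\]
for all patterns $Q$ of wrapping number at most $N$.
In particular, Question~\ref{q:detect} has a negative answer for every $g\geq2$.
\end{thm}

\begin{proof}
Only finitely many nontrivial colors $X$ occur in the modules $W\otimes W^*$ with $(\fg,W)\in\mathcal F$.
By Lemma~\ref{lem:fixed}, we may take $p>2N$ so large that $I_p(X,X)=0$ for all of them.
Proposition~\ref{prop:companion} then gives $Z_X(C_{p,m})=0$, and \eqref{eq:pattern} reduces to $Z_W(K)=d_W=Z_W(U)$.

Keep this $p$, and let $\fg$ be $\mathfrak{sl}_n$ or $\mathfrak{so}_{2n+1}$ with $n$ as in Lemma~\ref{lem:stable}.
The pattern $Q$, colored by $V$, is the closure of an endomorphism of a tensor product $T$ of $l\leq N$ factors, each equal to $V$ or $V^*$.
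By \eqref{eq:closure}, there are scalars $b_W$ such that
\[
Z_V(Q(K'))=\sum_{W\subset T}b_W\,Z_W(K')
\]
for every framed knot $K'$.
For each color $W$ in this sum, $W\otimes W^*$ is a summand of $T\otimes T^*\cong(V\otimes V^*)^{\otimes l}$.
Lemma~\ref{lem:stable} and Propositions~\ref{prop:companion} and~\ref{prop:pattern} now give $Z_W(K)=Z_W(U)$.
Hence $Z_V(Q(K))=Z_V(Q(U))$ for all large $n$, and Lemma~\ref{lem:specialize} yields the equalities for $H$ and $F$.

The last assertion follows from Proposition~\ref{prop:exterior}.
\end{proof}

Theorem~\ref{thm:main} and Proposition~\ref{prop:exterior} together prove Theorem~\ref{thm:intro1}.

\begin{eg}
The argument for $H$ and $F$ needs only $p>2N$.
Taking $N=1$, we find that the nontrivial knot $K_{3,0}=P(C_3)\subset Y_2$ has the HOMFLYPT and Kauffman invariants of the unknot.
\end{eg}

\begin{thm}\label{thm:sharp}
For all $g,p\geq2$ and $m\geq0$,
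\[
J_n(K_{p,m})=J_n(U)\quad\text{for }n<p,\qquad J_p(K_{p,m})\neq J_p(U).
\]
\end{thm}

\begin{proof}
The nontrivial colors in $V_n\otimes V_n^*$ are the $V_{2j+1}$ with $1\leq j\leq n-1$.
For $n<p$, none of them contributes to \eqref{eq:pattern}, by \eqref{eq:sl2} and Proposition~\ref{prop:companion}.
For $n=p$, only $X=V_{2p-1}$ can contribute, and
\[
J_p(K_{p,m})-J_p(U)=-\,a(V_p,X)\,\frac{\theta_X^{1/p}\,Z_X(4_1)^m}{d_X^{\,g-1+m}}.
\]
The factor $a(V_p,X)$ is nonzero by Lemma~\ref{lem:top}.
The factor $Z_X(4_1)$ is nonzero because it equals $\dim X$ at $q=1$.
\end{proof}

\section{The case of a single handle}\label{sec:one}

The two handles of $Y_2$ play different roles above.
The first turns the invariant of $L_p$ into a Haar integral, and the second turns the link $L_p$ into a knot.
In this final section we use the first handle alone.

Let $M=T^2\times[0,1]$ be the exterior in $Y_1$ of the cores of $S^1\times D_+$ and $S^1\times D_-$.
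As in Section~\ref{sec:knots}, a curve of class $(a,b)$ on $T^2$ winds $a$ times along $S^1$.
Thus $Y_1$ is the Dehn filling of $M$ along $(0,1)$ on both boundary tori.
Let $h$ be the diffeomorphism of $M$ induced by the linear map $(a,b)\mapsto(a+b,b)$.

\begin{prop}\label{prop:stabilize}
For every framed knot $K\subset M$ and every $n$, the invariant $J_n(h^r(K))$, computed in $Y_1$, is independent of $r$ for $r$ sufficiently large.
\end{prop}

\begin{proof}
Write $K$, colored by $V_n$, as a combination of its parallels colored by $V_2$, and resolve all crossings.
This expresses its class in $\Sk_{\mathfrak{sl}_2}(M)$ as a finite linear combination of multicurves on $T^2$ without trivial components.
Such a multicurve consists of parallel copies of one curve, which we fuse.
We obtain
\[
[K]=e_0[\emptyset]+\sum_{i=1}^k e_i[\gamma_i],
\]
where $\gamma_i$ is a surface-framed curve of primitive class $(a_i,b_i)$ with some color $X_i$.
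Apply $h^r$ to this identity and evaluate in $Y_1$.

If $b_i=0$, then $h^r(\gamma_i)$ is isotopic to $\gamma_i$, and its value does not depend on $r$.
If $b_i\neq0$, then $a:=|a_i+rb_i|\geq3$ for large $r$.
The colors of $\mathfrak{sl}_2$ are self-dual, so the orientation of the curve is immaterial.
By \eqref{eq:torus} and \eqref{eq:weyl}, the value of $h^r(\gamma_i)$ is
\[
I_a(X_i,\one)=\dim X_i[0]-\dim X_i[2/a]=\dim X_i[0].
\]
This too is independent of $r$.
\end{proof}

\begin{thm}\label{thm:hyp}
There is a sequence of null-homotopic hyperbolic knots in $Y_1$, with pairwise distinct volumes, along which each $J_n$ is eventually constant.
\end{thm}

\begin{proof}
Myers \cite{Mye} proved that every knot in a compact orientable $3$-manifold with no sphere in its boundary is homotopic to a knot whose exterior is irreducible, boundary-irreducible, atoroidal, and anannular.
By Thurston's hyperbolization theorem, $M$ therefore contains a null-homotopic knot $K$ with hyperbolic complement.

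Each $h^r(K)$ is null-homotopic.
A Seifert surface for $K$ in $M$ is carried by $h^r$ to one for $h^r(K)$, so $h^r$ preserves Seifert framings.
By Proposition~\ref{prop:stabilize}, each $J_n(h^r(K))$ is eventually constant.

The complement of $h^r(K)$ in $Y_1$ is the Dehn filling of $M\setminus K$ along the slope $(-r,1)$ on both tori of $\partial M$.
By the hyperbolic Dehn filling theorem \cite{Thu}, it is hyperbolic for large $r$, and its volume converges from strictly below to that of $M\setminus K$.
We may therefore pass to a subsequence with distinct volumes.
\end{proof}

A tail of this sequence proves Theorem~\ref{thm:intro3}.
The argument gives no control over the common values of the $J_n$, and in particular does not make them those of the unknot.
Question~\ref{q:detect} is thus left open for $g=0$ and $g=1$, as is the following.

\begin{ques}
Can the knots in Theorem~\ref{thm:intro1} be chosen to be hyperbolic?
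\end{ques}

\appendix

\section{The cabling formula}\label{app:RJ}

We recall the argument of Rosso and Jones for Theorem~\ref{thm:RJ}, in our framing conventions.

Let $\beta=\sigma_1\cdots\sigma_{a-1}$ act on $X^{\otimes a}$.
The curve $t_{a,b}$ is the closure of $\beta^b$, and its torus framing exceeds its blackboard framing by $b$.
By \eqref{eq:closure}, the coefficient of $c_{X'}$ is the trace of $(\theta_X\beta)^b$ on $\Hom(X',X^{\otimes a})$.

The operator $(\theta_X\beta)^a$ is the twist of $X^{\otimes a}$, which acts on this space by $\theta_{X'}$.
Work over $\mathbb C[[\hbar]]$ with $q=e^\hbar$, where the space is a free module, and put $\gamma=\theta_{X'}^{-1/a}\theta_X\beta$.
Then $\gamma^a=1$.
So $\tr(\gamma^b)$ is a sum of roots of unity, and it can be computed at $\hbar=0$.

At $\hbar=0$, the operator $\gamma^b$ is a permutation $\tau$ of the tensor factors, and $\tau$ is an $a$-cycle because $\gcd(a,b)=1$.
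For $u\in G$ we have
\[
\sum_{X'}\tr\big(\tau\mid\Hom_G(X',X^{\otimes a})\big)\,\chi_{X'}(u)=\tr\big(\tau u\mid X^{\otimes a}\big)=\chi_X(u^a).
\]
Thus $\tr(\gamma^b)=I_a(X,X')$, and the coefficient of $c_{X'}$ is $\theta_{X'}^{\,b/a}I_a(X,X')$.

\end{document}
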